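\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=25mm, right=25mm, top=30mm, bottom=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Area}{{\sf Area}}

\begin{document}

\title{Longest increasing paths with Lipschitz constraints:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basdevant and Gerin studied the longest path through a Poisson point process in a
rectangle when all slopes must lie in a given interval. They found the limiting shape,
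located the optimal paths, and showed that the fluctuations are Tracy--Widom or larger,
depending on the aspect ratio of the rectangle.

We give a short proof of these three theorems whose only external input is the
Baik--Deift--Johansson theorem. The Tracy--Widom limit comes from prolonging an optimal
path at both ends, which traps its length between two point-to-point lengths with the same
limit law. The stationary Hammersley process is not needed.
\end{abstract}

\noindent{\bf MSC 2010 Classification:} 60K35, 60F15.\\
\noindent{\bf Keywords:} last-passage percolation, longest increasing paths,
Tracy--Widom distribution, slow decorrelation.

\section{Introduction}

How many points of a planar Poisson process can an increasing path collect in a large
rectangle? This is the problem of Hammersley \cite{H}. The first order is due to
Logan--Shepp \cite{LS} and Ver\v{s}ik--Kerov \cite{VK}, the cube-root fluctuations to
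Baik--Deift--Johansson \cite{BDJ}, and the wandering exponent $2/3$ to Johansson \cite{J}.
Basdevant and Gerin \cite{BG} determined what becomes of this picture when the slopes of
the path are confined to an interval $[\alpha,\beta]$. The purpose of this note is to
simplify the proof of their results, and above all of their theorem on fluctuations.

Let $\Xi$ be a Poisson process of intensity one on the whole plane. For $D\subset\R^2$,
let $L(D)$ be the largest size of a subset of $\Xi\cap D$ that is totally ordered for the
coordinatewise order. We rely on the following result.

\begin{prop}[\cite{BDJ}, Th.~1.1 and 1.2]\label{prop:BDJ}
Let $S$ be an axis-parallel rectangle of area $\lambda$. The law of $L(S)$ depends only on
$\lambda$, and as $\lambda\to+\infty$,
$$
\frac{L(S)-2\sqrt\lambda}{\lambda^{1/6}}\to \mathrm{TW}
$$
in law and with all moments. The distribution function $F$ of the (GUE) Tracy--Widom law
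$\mathrm{TW}$ is continuous, and $F(x)<1$ for every $x\in\R$.
\end{prop}
\noindent (This Poisson form of the two theorems, and the fact that $F'>0$, are in
Section~1 of \cite{BDJ}.)

Fix $0\le\alpha<\beta<+\infty$ and define a cone and a partial order by
$$
\cC=\{(x,y)\;;\;\alpha x\le y\le\beta x\}\subset\R_+^2,
\qquad p\preccurlyeq q\iff q-p\in\cC .
$$
A \emph{path} is a finite subset of $\Xi$ that is totally ordered for $\preccurlyeq$. Let
$L^{\alpha,\beta}(D)$ be the largest size of a path in $D$, and abbreviate
$L^{\alpha,\beta}([0,x]\times[0,y])$ to $L^{\alpha,\beta}(x,y)$. Given $a,b>0$, we study
$$
L_t:=L^{\alpha,\beta}(at,bt),
$$
and a path achieving this maximum is called \emph{optimal}. The behaviour of $L_t$ depends
on the position of $b/a$ relative to the harmonic and arithmetic means
$$
\theta_-=\frac{2\alpha\beta}{\alpha+\beta}\quad<\quad\theta_+=\frac{\alpha+\beta}{2}.
$$
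As in \cite{BG}, the range $\theta_-\le b/a\le\theta_+$ is called the \emph{central case}.
The three statements below are Theorems 2, 3 and 5 of \cite{BG}.

\begin{theo}[Limiting shape]\label{th:shape}
Almost surely,
$$
\lim_{t\to+\infty}\frac{L_t}{t}=f:=
\begin{cases}
a\sqrt{\beta-\alpha}&\text{ if } b/a>\theta_+,\\[1mm]
2\sqrt{(\beta a-b)(b-\alpha a)/(\beta-\alpha)}&\text{ if }\theta_-\le b/a\le\theta_+,\\[1mm]
b\sqrt{1/\alpha-1/\beta}&\text{ if } b/a<\theta_-.
\end{cases}
$$
\end{theo}

Write $D_{\rho,\theta}=\{(x,y)\in\R_+^2\;;\;|y-\theta x|\le\rho\}$. The next theorem is
proved in \cite{BG} for strips of width $\delta t$; our argument gives narrower strips at
no extra cost.

\begin{theo}[Localization of paths]\label{th:loc}
Let $\eps>0$ and $\rho=t^{2/3+\eps}$. With probability tending to one, each optimal path
is contained
\begin{enumerate}[(i)]
\item in $D_{\rho,b/a}$, if $\theta_-\le b/a\le\theta_+$;
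\item in $(0,c)+D_{\rho,\theta_+}$ for some $c\ge0$, if $b/a>\theta_+$;
\item in $(c,0)+D_{\rho,\theta_-}$ for some $c\ge0$, if $b/a<\theta_-$.
\end{enumerate}
\end{theo}

\begin{theo}[Fluctuations]\label{th:fluct}
Let $t\to+\infty$.
\begin{enumerate}[(i)]
\item If $\theta_-<b/a<\theta_+$, then
$$
\frac{L_t-tf}{(tf/2)^{1/3}}\to\mathrm{TW}\quad\text{in law.}
$$
\item If $b/a>\theta_+$ or $b/a<\theta_-$, then for every $\eps>0$,
$$
\frac{L_t-tf}{t^{1/3}}\to+\infty\qquad\text{and}\qquad
\frac{L_t-tf}{t^{1/3+\eps}}\to0\qquad\text{in probability.}
$$
\end{enumerate}
\end{theo}

The delicate statement is Theorem \ref{th:fluct} (i). The endpoints of an optimal path are
free, and a union bound only places them within distance $t^{1/3+\eps}$ of the corners.
Moving them to the corners could therefore cost more than the fluctuations. In \cite{BG}
this is overcome, following Cator--Pimentel \cite{CP}, with the Hammersley process with
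sources and sinks \cite{CG}, an exit-point estimate, a crossing lemma and two
discretizations. We move the endpoints \emph{away} from the corners instead, by a distance
of order $\sqrt t$ along the diagonal. The two added pieces are long enough for the
position of the endpoints not to matter, and short enough for their fluctuations to be
negligible. Everything else follows from one inequality, \eqref{eq:main} below, which
covers the three regimes at once.

The ingredients have the following origins. The linear change of variables in
Section~\ref{sec:shape} and the use of independent strips in Section~\ref{sec:noncentral}
are taken from \cite{BG}. Combining a union bound with the curvature of the limiting shape
to confine paths is the method of \cite{J}; Section~2 of that paper also reroutes the ends
of a path on an intermediate scale. Prolonging a path in order to compare it with a
point-to-point length is a familiar device in last-passage percolation, see \cite{BSS}.
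Comparing two ordered lengths that have the same limit law is the idea behind the proof of
slow decorrelation by Corwin--Ferrari--P\'ech\'e \cite{CFP}, which is the closest
antecedent of Section~\ref{sec:central}. Our contribution is to apply it to the random
endpoints of an optimal path, and so to bypass the stationary model.

\section{Proof of the limiting shape}\label{sec:shape}

Set $e=(a,b)$ and $\cR=[0,a]\times[0,b]$, and write $p=(p_1,p_2)$ for the coordinates of a
point. Constants in $O(\cdot)$ are deterministic and independent of $t$, which is always
taken large.

For $p\preccurlyeq q$ and $(x,y)\in\cC$, put
$$
[p,q]=\{z\;;\;p\preccurlyeq z\preccurlyeq q\},\qquad
G(p,q)=L^{\alpha,\beta}([p,q]),\qquad
\ell(x,y)=2\sqrt{\frac{(\beta x-y)(y-\alpha x)}{\beta-\alpha}} .
$$
The linear map $\phi(x,y)=(\beta x-y,\,y-\alpha x)/\sqrt{\beta-\alpha}$ has determinant one
and sends $\cC$ onto $\R_+^2$. So $\phi(\Xi)$ is a Poisson process of intensity one, and
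$G(p,q)$ is the classical length, for this process, of the axis-parallel rectangle
$\phi([p,q])$. That rectangle has area $\ell(q-p)^2/4$. By Proposition~\ref{prop:BDJ}, for
deterministic $p$ and $q$,
\begin{equation}\label{eq:TW}
\frac{G(p,q)-\ell(q-p)}{(\ell(q-p)/2)^{1/3}}\to\mathrm{TW}
\quad\text{in law, as }\ell(q-p)\to+\infty .
\end{equation}
We need two lemmas. The first is a union bound, and the second is the inequality of
arithmetic and geometric means.

\begin{lem}\label{lem:unif}
Let $K\subset\R^2$ be bounded and let $\eps>0$. Outside an event of probability
$O(t^{-2})$,
$$
|G(p,q)-\ell(q-p)|\le t^{1/3+\eps}\qquad\text{for all }p\preccurlyeq q\text{ in }tK .
$$
\end{lem}

\begin{proof}
We work with the process $\phi(\Xi)$. All the rectangles $\phi([p,q])$ lie in a square
$[-Mt,Mt]^2$, for some constant $M$. Consider the $O(t^8)$ \emph{grid rectangles}: the
axis-parallel rectangles in $[-Mt-1,Mt+1]^2$ with corners in $t^{-1}\Z^2$. For such a
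rectangle $S$ and an even integer $m$,
$$
\E\Big(L(S)-2\sqrt{\Area(S)}\Big)^m\le C_m\big(1+\Area(S)\big)^{m/6}=O(t^{m/3}).
$$
This follows from Proposition~\ref{prop:BDJ} for large areas, and from bounding $L(S)$ by
the number of points in $S$ for bounded areas. Take $m\ge10/\eps$. By Markov's inequality,
outside an event of probability $O(t^{8-m\eps})=O(t^{-2})$, every grid rectangle satisfies
$|L(S)-2\sqrt{\Area(S)}|\le\frac12t^{1/3+\eps}$.

Now $\phi([p,q])$ has sides $O(t)$ and the mesh is $1/t$. It is thus nested between two
grid rectangles, the inner one possibly empty, whose areas differ by $O(1)$. The square
roots of these areas also differ by $O(1)$, and the claim follows because $L$ is monotone.
\end{proof}

Let $\theta$ be the point of $[\theta_-,\theta_+]$ nearest to $b/a$; then
$\alpha<\theta<\beta$. Let $w$ be the longest vector of slope $\theta$ in $\cR$:
$$
w=(a,\theta_+a)\ \text{ if }b/a>\theta_+,\qquad
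w=e\ \text{ in the central case},\qquad
w=(b/\theta_-,b)\ \text{ if }b/a<\theta_- .
$$
Substitution gives $\ell(w)=f$ in each case. Define two linear forms,
$$
d(x,y)=y-\theta x,\qquad
h(x,y)=h_1x+h_2y:=\frac{(\alpha+\beta)(\theta-\theta_-)\,x+2(\theta_+-\theta)\,y}
{\sqrt{(\beta-\alpha)(\beta-\theta)(\theta-\alpha)}} .
$$
The form $h$ is the tangent plane to $\ell$ at $w$. Its coefficients are nonnegative;
$h_1$ vanishes only for $\theta=\theta_-$, and $h_2$ only for $\theta=\theta_+$.

\begin{lem}\label{lem:tangent}
Let $\kappa=\frac{\beta-\alpha}{(\beta-\theta)(\theta-\alpha)}$. For every $z\in\cC$,
\begin{equation}\label{eq:identity}
h(z)^2-\ell(z)^2=\kappa\,d(z)^2 .
\end{equation}
In particular $\Delta:=h-\ell$ is nonnegative on $\cC$. Moreover $h(e)=f$.
\end{lem}

\begin{proof}
For $z=(x,y)$, put $U=(\theta-\alpha)(\beta x-y)$ and $V=(\beta-\theta)(y-\alpha x)$. Then
$U+V$ is the numerator of $h(z)$, while
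$$
V-U=(\beta-\alpha)\,d(z),\qquad 4UV=(\beta-\alpha)(\beta-\theta)(\theta-\alpha)\,\ell(z)^2 .
$$
So \eqref{eq:identity} is the identity $(U+V)^2-4UV=(V-U)^2$. As $d(w)=0$, it gives
$h(w)=f$. Finally $h(e-w)=0$: either $e=w$, or $e-w$ is vertical and $h_2=0$, or $e-w$ is
horizontal and $h_1=0$.
\end{proof}

\begin{prop}\label{prop:main}
Let $0<\eps<1/3$ and $\tau=t^{1/3+\eps}$. Outside an event of probability $O(t^{-2})$, we
have $|L_t-tf|\le2\tau$, and
\begin{equation}\label{eq:main}
h(p)+\Delta(z-p)+\Delta(q-z)+h(te-q)\le3\tau
\end{equation}
whenever $z$ is a point of an optimal path with first point $p$ and last point $q$. The
four terms on the left are nonnegative.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:unif} with $K=\cR$. Since $\cC\subset\R_+^2$, we have
$[0,tw]\subset t\cR$, whence
$$
L_t\ge G(0,tw)\ge tf-\tau>0 .
$$
Cutting the optimal path at $z$ gives
$$
L_t\le G(p,z)+G(z,q)\le\ell(z-p)+\ell(q-z)+2\tau .
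$$
The terms in \eqref{eq:main} are nonnegative, because $\Delta\ge0$ and $p,\,te-q\in\R_+^2$.
Since $h$ is linear and $h(te)=tf$, their sum is
$$
tf-\ell(z-p)-\ell(q-z)\le tf-L_t+2\tau\le3\tau .
$$
This proves \eqref{eq:main}. As the sum is nonnegative, it also proves $L_t\le tf+2\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:shape}]
By Proposition~\ref{prop:main} and the Borel--Cantelli lemma, $L_t/t\to f$ almost surely
along the integers. This suffices, since $L_t$ is nondecreasing in $t$.
\end{proof}

\subsection{Localization of paths}

\begin{proof}[Proof of Theorem \ref{th:loc}]
We may assume $\eps<1/3$. Let $p,z,q$ be as in \eqref{eq:main}, and put
$r=\sqrt{t\tau}=t^{2/3+\eps/2}$, so that $\tau\le r=o(\rho)$. If $u$ is $z-p$ or $q-z$,
then $u\in\cC\cap t\cR$, and \eqref{eq:identity} and \eqref{eq:main} give
$$
\kappa\,d(u)^2=\Delta(u)\big(h(u)+\ell(u)\big)\le3\tau\cdot2tf .
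$$
Hence
\begin{equation}\label{eq:straight}
d(z)=d(p)+O(r)\qquad\text{and}\qquad d(z)=d(q)+O(r).
\end{equation}
The two outer terms of \eqref{eq:main} give
\begin{equation}\label{eq:ends}
p_1,\ ta-q_1=O(\tau)\ \text{ if }h_1>0,\qquad\quad
p_2,\ tb-q_2=O(\tau)\ \text{ if }h_2>0 .
\end{equation}

In case (i), $d(e)=0$, so $d(q)=\theta(ta-q_1)-(tb-q_2)$. If $h_1>0$, we use
$d(p)\ge-\theta p_1$ and $d(q)\le\theta(ta-q_1)$. Otherwise $h_2>0$, and we use
$d(p)\le p_2$ and $d(q)\ge-(tb-q_2)$. Either way, \eqref{eq:straight} and \eqref{eq:ends}
yield $d(z)=O(r)$.

In case (ii), $h_1>0$ and we take $c=p_2$. Then $z-(0,c)\in\R_+^2$, and $d$ takes the
value $d(z)-d(p)-\theta p_1=O(r)$ at this point.

In case (iii), $h_2>0$ and we take $c=p_1$. Then $z-(c,0)\in\R_+^2$, and $d$ takes the
value $d(z)-d(p)+p_2=O(r)$ at this point.
\end{proof}

\section{Fluctuations}

\subsection{The central case: proof of Theorem \ref{th:fluct} (i)}\label{sec:central}

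Here $w=e$, and both $h_1$ and $h_2$ are positive. Let $p$ and $q$ be the first and last
points of an optimal path. By \eqref{eq:main} with $\eps=1/24$, with probability tending
to one,
$$
|p|+|te-q|=O(t^{3/8}).
$$
We prolong the path to the deterministic points
$$
A=-se,\qquad B=(t+s)e,\qquad\text{where }s=\sqrt t .
$$
The vector $u=p-A=se+p$ belongs to $\cC$, since $e$ is interior to $\cC$ and $|p|=o(s)$.
It satisfies $h(u)\ge sf$ and $d(u)=d(p)$, so by \eqref{eq:identity},
$$
\ell(u)=h(u)-\frac{\kappa\,d(u)^2}{h(u)+\ell(u)}
\ge sf-\frac{\kappa\,d(p)^2}{sf}=sf-O(t^{1/4}).
$$
Both $A$ and $p$ lie in $sK$, where $K=[-a,a]\times[-b,b]$. Apply Lemma~\ref{lem:unif}
\emph{at scale $s$}, with $\eps=1/6$. The error is $s^{1/2}=t^{1/4}$, and the bound holds
for all pairs of points at once, so it does not matter that $p$ is random. The same
argument applies to $B-q=se+(te-q)$, using the lemma for the translated process $\Xi-te$.
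Thus, with probability tending to one,
$$
G(A,p)\ge sf-O(t^{1/4})\qquad\text{and}\qquad G(q,B)\ge sf-O(t^{1/4}).
$$
Concatenating a longest path in $[A,p]$, the optimal path, and a longest path in $[q,B]$
gives
$$
G(A,B)\ge G(A,p)+L_t+G(q,B)-2,
$$
where the $-2$ accounts for $p$ and $q$ being counted twice. Since also $L_t\ge G(0,te)$,
we obtain, with probability tending to one,
\begin{equation}\label{eq:sandwich}
G(0,te)-tf\;\le\;L_t-tf\;\le\;G(A,B)-(t+2s)f+O(t^{1/4}).
\end{equation}
We have $\ell(te)=tf$ and $\ell(B-A)=(t+2s)f\sim tf$. By \eqref{eq:TW}, both bounds in
\eqref{eq:sandwich}, divided by $(tf/2)^{1/3}$, converge in law to $\mathrm{TW}$. So does
the middle term. \qed

\subsection{The non-central case: proof of Theorem \ref{th:fluct} (ii)}\label{sec:noncentral}

The second limit follows from the bound on $|L_t-tf|$ in Proposition~\ref{prop:main},
applied with a smaller $\eps$.

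For the first limit, note that now $d(e)\ne0$. Fix an integer $N\ge1$, put
$\delta=|d(e)|/(3N)$, and let
$$
W=\big([0,tw_1]\times[0,tw_2]\big)\cap D_{\delta t,\theta},\qquad
W_i=W+\tfrac iN\,t(e-w)\quad(1\le i\le N).
$$
The sets $W_i$ lie in $t\cR$. They are disjoint, because on $W_i$ the form $d$ stays within
$\delta t$ of $\frac iN\,t\,d(e)$. So $L_t$ is at least the maximum of $N$ independent
copies of $L^{\alpha,\beta}(W)$.

The slope of $w$ belongs to $[\theta_-,\theta_+]$, so Theorem~\ref{th:loc} (i) applies with
$(w_1,w_2)$ in place of $(a,b)$. It shows that, with probability tending to one,
$$
L^{\alpha,\beta}(W)=L^{\alpha,\beta}(tw_1,tw_2)\ge G(0,tw).
$$
By \eqref{eq:TW}, for every $x\in\R$,
$$
\limsup_{t\to+\infty}\P\Big(L_t\le tf+x\,(tf/2)^{1/3}\Big)\le F(x)^N .
$$
Since $F(x)<1$ and $N$ is arbitrary, this probability tends to zero. \qed

\section*{Concluding remarks}

\begin{itemize}
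\item The strict inequalities in Theorem~\ref{th:fluct} (i) serve only to make both $h_1$
and $h_2$ positive, so that \eqref{eq:main} pins the endpoints near the corners. For
$b/a=\theta_\pm$ one coefficient vanishes. Proposition~\ref{prop:main} still bounds the
fluctuations by $t^{1/3+\eps}$ there, but, like \cite{BG}, we do not identify their law.
\item In Section~\ref{sec:central}, the variables $G(0,te)\le L_t$ have the same limit law
under the same normalization. Hence $(L_t-G(0,te))/t^{1/3}\to0$ in probability, by
\cite[Lemma~4.1]{BC}. An intermediate step of \cite{BG} (Proposition~10) bounds this
difference by $t^{1/3-1/32}$. Our argument does not give that rate, and none of the three
theorems requires it.
\end{itemize}

\end{document}
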